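\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\dimnuc}{\operatorname{dim}_{\operatorname{nuc}}}
\newcommand{\dimnucone}{\dimnuc^{+1}}
\newcommand{\dimltc}{\dim_{\operatorname{LTC}}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\dstab}{d_{\mathrm{stab}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title{Long thin covers and nuclear dimension via discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}

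\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hirshberg and Wu which bounds the
nuclear dimension of the crossed product of a $C_0(X)$-algebra by a possibly
non-free action. The proof passes through the algebra obtained by extending
scalars from $C_0(X)$ to $\ell^\infty(X)$, and this splits the theorem into two
independent inequalities. It gives the same bound in the same generality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The nuclear dimension of Winter and Zacharias (\cite{WZ}) carries covering
dimension over to nuclear $C^*$-algebras, and its finiteness is the regularity
hypothesis under which the simple ones have been classified (see \cite{TWW}).
Much work has gone into verifying this hypothesis for crossed products. Toms and
Winter did so for minimal homeomorphisms of finite dimensional compact metric
spaces (\cite{TW}). Free actions of larger groups were then treated by means of
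Rokhlin dimension (\cite{HWZ,Szabo,SWZ}), dynamic asymptotic dimension
(\cite{GWY}) and tower dimension (\cite{Kerr}).

Hirshberg and Wu removed the assumption of freeness, first for the integers
(\cite{HW17}) and then in a general theorem based on their \emph{long thin
covering dimension} (\cite[Theorem~10.2]{HW}). They apply it to actions of
virtually nilpotent groups, of hyperbolic groups and of wreath products. It has
since been used for $C^*$-algebras of virtually polycyclic groups (\cite{EW})
and of one-sided subshifts (\cite{Wei}). Its proof, the only one we are aware
of, has forty-two steps and rests on three preparatory sections. Here we prove
it from the definitions in a few pages.

\subsection{The main results}

Let a discrete group $G$ act on a locally compact Hausdorff space $X$ and,
compatibly, on a $C_0(X)$-algebra $A$. Denote both actions by $\alpha$, the fiber
of $A$ at $x$ by $A_x$, and the stabilizer of $x$ by $G_x$. Put
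\[
 \dstab=\sup\{\dimnuc(A_x\rtimes H) : x\in X,\ H\le G_x\}.
\]
Write $\dimltc(\alpha)$ for the long thin covering dimension and
$\asdim(X,\cE_\alpha)$ for the asymptotic dimension of the orbit coarse
structure. Both are recalled in Section~\ref{sec:prelim}.

\begin{Thm}[{Hirshberg and Wu, \cite[Theorem~10.2]{HW}}]\label{thm:main}
We have
\[
 \dimnuc(A\rtimes G)+1\le
 (\asdim(X,\cE_\alpha)+1)\,(\dimltc(\alpha)+1)\,(\dstab+1).
\]
\end{Thm}

The statement in \cite{HW} also asks that $G$ be countable and $X$ finite
dimensional; we will have no use for these assumptions. We work with the
\emph{discretization} $D=\ell^\infty(X)\otimes_{C_0(X)}A$ of $A$
(Definition~\ref{def:D}). Writing $\dimnucone$ for $\dimnuc+1$, we prove
\begin{align}
 \dimnucone(A\rtimes G)&\le(\dimltc(\alpha)+1)\,\dimnucone(D\rtimes G),
 \label{eq:first}\\
 \dimnucone(D\rtimes G)&\le(\asdim(X,\cE_\alpha)+1)\,(\dstab+1).
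 \label{eq:second}
\end{align}

\subsection{Ideas behind the proof}

A long thin cover turns a bounded function $f$ on $X$ into continuous functions
$\mu\cdot(f\circ\lambda)$, where $\mu$ runs through an almost invariant partition
of unity and $\lambda$ moves each point slightly. The maps
$f\mapsto\mu\cdot(f\circ\lambda)$ have order zero, and they are almost
equivariant and almost $C_0(X)$-linear. In the limit they are exactly equivariant
and $C_0(X)$-linear, so by universal properties they induce order zero maps on
all of $D\rtimes G$. This gives \eqref{eq:first}. Stabilizers and fibers play no
part in it.

Every subset of $X$ gives a central projection in the multiplier algebra of $D$.
We can therefore sort pieces of orbits by shape and stabilizer, and glue
approximations of different fibers, along disjoint sets and with no error. This
gives \eqref{eq:second}. Long thin covers play no part in it.

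In \cite{HW} the two tasks are carried out together. Approximations of the fibers
are glued by continuous functions which are only almost central, and this calls
for commutator estimates, perturbations of almost order zero maps, and a long
chain of dependent choices. Here all of that is replaced by lifting order zero
maps from the limit.

\subsection{Relation to earlier work}

We use no result of \cite{HW}, but we owe several ideas to it. The algebra
$\ell^\infty(X)\rtimes G$ appears in \cite[Subsections~1.4 and~1.5]{HW} as
motivation. It is set aside there because its infinitely many orbit types seem to
prevent the construction of order zero maps back to $C(X)\rtimes G$. Our
contribution is to show that this route does work, for all $C_0(X)$-algebras,
once one uses the balanced tensor product and passes to the limit. The maps
$f\mapsto\mu\cdot(f\circ\lambda)$ and their almost equivariance occur in
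Steps~(D1) and~(D6) of the original proof. Section~\ref{sec:pou} condenses
constructions from \cite[Sections~3--5]{HW}, and the subgroups in
Lemma~\ref{lem:pieces} are the ``nearsighted stabilizers'' of
\cite[Subsection~1.3]{HW}.

Transferring nuclear dimension along a homomorphism which is split in a limit
algebra is a method of Barlak and Szab\'o (\cite{BS}); the version with several
order zero maps is the order zero dimension of Gardella and Lupini (\cite{GL}).
Equivariant order zero maps are extended to crossed products as in
\cite[Proposition~2.3]{Gardella} and \cite[Lemma~1.4]{HSWW}. The proof of
\eqref{eq:second} follows the pattern of \cite[Theorem~8.5]{WZ} and
\cite[Theorem~8.6]{GWY}, and the gluing in Lemma~\ref{lem:fixed} is the zero
dimensional case of an argument of Carri\'on (\cite[Lemma~3.1]{Carrion}).

\subsection{Organization of the paper}

Section~\ref{sec:prelim} gives the definitions and the four standard facts that
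we quote. Section~\ref{sec:pou} constructs partitions of unity.
Sections~\ref{sec:ltc} and~\ref{sec:coarse} prove \eqref{eq:first} and
\eqref{eq:second}. Section~\ref{sec:end} combines them, and also derives the form
of the bound which involves only $\dimltc(\alpha)$ and $\dstab$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $L$ denotes a finite subset of $G$ with $e\in L=L^{-1}$, $K$ denotes
a compact subset of $X$, and $N$ denotes a positive integer. We write $gx$ for
the action on points, so that $\alpha_g(f)(x)=f(g^{-1}x)$ for functions. The
algebra $\ell^\infty(X)$ consists of all bounded functions on $X$, and $\chi_Y$
is the indicator function of $Y$. All crossed products are full, with canonical
unitaries $u_g$. We abbreviate ``completely positive and contractive'' to c.p.c.

\subsection{Nuclear dimension}

A c.p.c.\ map has \emph{order zero} if it preserves orthogonality of positive
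elements. A sum of $n$ such maps is called \emph{$n$-decomposable}. A
$C^*$-algebra $B$ satisfies $\dimnucone(B)\le n$, where $n\ge1$, if for every
finite $\Omega\subseteq B$ and every $\eps>0$ there are a finite dimensional
$C^*$-algebra $F$, a c.p.c.\ map $\psi\colon B\to F$ and an $n$-decomposable map
$\varphi\colon F\to B$ with $\|\varphi\psi(b)-b\|<\eps$ for $b\in\Omega$. We call
$(F,\psi,\varphi)$ an \emph{$n$-decomposable approximation for $\Omega$ within
$\eps$}. Since $\|\varphi\psi\|\le n$, it is enough to take $\Omega$ inside a set
with dense linear span.

We quote the following facts. None of them requires separability.
\begin{enumerate}
\item[(F1)] The class of $C^*$-algebras of nuclear dimension at most $m$ is
closed under finite direct sums, tensoring with matrix algebras, and quotients
(\cite[Proposition~2.3]{WZ}).
\item[(F2)] A c.p.c.\ order zero map from a finite dimensional $C^*$-algebra into
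a quotient $B/J$ lifts to a c.p.c.\ order zero map into $B$
(\cite[Proposition~1.2.4]{Winter}). Hence $n$-decomposable maps with finite
dimensional domain have $n$-decomposable lifts.
\item[(F3)] A c.p.c.\ map from a $C^*$-subalgebra of $B$ into a finite
dimensional $C^*$-algebra extends to a c.p.c.\ map on $B$ (Arveson's theorem; see
\cite[Theorem~1.6.1 and Proposition~2.2.1]{BO}).
\item[(F4)] If $G$ acts on $B$, and acts trivially on a commutative
$C^*$-algebra $C$, then $(C\otimes B)\rtimes G\cong C\otimes(B\rtimes G)$
canonically (\cite[Lemma~2.75]{Williams}).
\end{enumerate}

\subsection{Two dimensions of an action}

\begin{Def}[{\cite[Definition~5.1]{HW}}]\label{def:ltc}
We have $\dimltc(\alpha)\le d$ if to all $L$ and $K$ there corresponds a number
$M\in\mathbb N$ with the following property. Given a finite open cover $\cV$ of
$X$, one can find a family $\cU$ of open subsets of $X$ and locally constant maps
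$\Lambda_U\colon U\to X$, for $U\in\cU$, such that:
\begin{enumerate}
\item[(Lo)] each set $Lx$ with $x\in K$ lies in a member of $\cU$;
\item[(Mu)] no point belongs to more than $d+1$ members of $\cU$;
\item[(Eq)] $\Lambda_U(gx)=g\Lambda_U(x)$ whenever $g\in L$ and $x,gx\in U$;
\item[(Th)] each set $\Lambda_U^{-1}(y)\cup\{y\}$ with $y\in\Lambda_U(U)$ lies in
a member of $\cV$;
\item[(Ca)] each $\Lambda_U$ takes at most $M$ values.
\end{enumerate}
\end{Def}

\begin{Def}[{\cite[Subsection~2.2 and Definition~3.1]{HW}}]\label{def:asdim}
The \emph{orbit coarse structure} $\cE_\alpha$ consists of all subsets of the sets
\[
 \{(x,x):x\in X\}\cup\{(gx,x): g\in L,\ x\in K,\ gx\in K\},
\]
as $L$ and $K$ vary. We have $\asdim(X,\cE_\alpha)\le c$ if for every
$E\in\cE_\alpha$ there is a cover $\cW=\cW_0\cup\dots\cup\cW_c$ of $X$ such that
$\bigcup_{W\in\cW}W\times W\in\cE_\alpha$, and $(W\times W')\cap E=\varnothing$
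for distinct members $W,W'$ of the same $\cW_l$.
\end{Def}

Equivalently, for all $L$ and $K$ there are a finite set $S\subseteq G$ and
families $\cW_0,\dots,\cW_c$ of nonempty subsets of $K$, together covering $K$,
such that:
\begin{enumerate}
\item[(Bo)] $W\subseteq Sx$ whenever $x\in W\in\cW_l$;
\item[(Se)] $LW\cap W'=\varnothing$ for distinct $W,W'\in\cW_l$.
\end{enumerate}
To pass to this form, intersect the cover with $K$. To pass back, add the
singletons in $X\setminus K$ to $\cW_0$.

\subsection{$C_0(X)$-algebras and their discretization}

A \emph{$C_0(X)$-algebra} is a $C^*$-algebra $A$ on which $C_0(X)$ acts
nondegenerately by central multipliers. Its \emph{fiber} at $x$ is
$A_x=A/\overline{C_0(X\setminus\{x\})A}$, and $a_x$ is the image of $a$ in $A_x$.
The actions of $G$ on $X$ and $A$ are \emph{compatible} if
$\alpha_g(ka)=\alpha_g(k)\alpha_g(a)$ for $k\in C_0(X)$ and $a\in A$. In that case
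$G_x$ acts on $A_x$.

\begin{Def}\label{def:D}
Let $J\subseteq\ell^\infty(X)\otimes A$ be the closed linear span of the elements
\[
 fk\otimes a-f\otimes ka,\qquad f\in\ell^\infty(X),\ k\in C_0(X),\ a\in A.
\]
It is an ideal, and it is invariant under the diagonal action of $G$. The
\emph{discretization} of $A$ is $D=(\ell^\infty(X)\otimes A)/J$ with the induced
action, again denoted by $\alpha$. We write $[f\otimes a]$ for the class of
$f\otimes a$.
\end{Def}

Multiplication in the first factor gives a unital equivariant action of
$\ell^\infty(X)$ on $D$ by central multipliers. Since $C_c(X)A$ is dense in $A$
and $[f\otimes ka]=[fk\otimes a]$, the union of the ideals $\chi_KD$ is dense in
$D$. The equivariant homomorphism $a\mapsto[1\otimes a]$ induces a homomorphism
\[
 j\colon A\rtimes G\to D\rtimes G .
\]

\section{Almost invariant partitions of unity}\label{sec:pou}

Call a function $p$ on $X$ \emph{$(L,\delta)$-invariant} if
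$|p(gx)-p(x)|\le\delta$ for all $g\in L$ and $x\in X$. For real functions, this
property is preserved by finite maxima and minima. Given $L$, $N$ and
$p\colon X\to[0,1]$, set
\[
 p^\flat(x)=\max\{(1-n/N)\,p(gx) : 0\le n\le N,\ g\in L^n\},
 \qquad\text{where } L^0=\{e\}.
\]

\begin{Lemma}\label{lem:flat}
The function $p^\flat$ is $(L,1/N)$-invariant, satisfies $p\le p^\flat\le1$, and
vanishes outside $L^N\{p>0\}$. If $p\in C_c(X)$, then $p^\flat\in C_c(X)$.
\end{Lemma}

\begin{proof}
Let $s\in L$, $n<N$ and $g\in L^n$. Since $gx=(gs^{-1})sx$ and
$gs^{-1}\in L^{n+1}$, we have $p^\flat(sx)\ge(1-n/N)p(gx)-1/N$. The terms with
$n=N$ are zero, so $p^\flat(sx)\ge p^\flat(x)-1/N$. Invariance follows because
$L=L^{-1}$. The other assertions are immediate from the formula.
\end{proof}

\begin{Lemma}\label{lem:pou}
Let $\cU$ be a family of open sets which satisfies \textup{(Mu)}, and suppose that
each set $L^Nx$ with $x\in K$ lies in a member of $\cU$. Then there are
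$(L,2/N)$-invariant functions $\mu_0,\dots,\mu_d\in C_c(X)_+$ and locally constant
maps $U_r\colon\{\mu_r>0\}\to\cU$ with $x\in U_r(x)$, such that:
\begin{enumerate}
\item[(a)] $\sum_r\mu_r\le1$, with equality on $K$;
\item[(b)] if $\mu_r(x)>2/N$ and $g\in L$, then $\mu_r(gx)>0$ and
$U_r(gx)=U_r(x)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The open sets $\{x:L^Nx\subseteq U\}$, for $U\in\cU$, cover $K$. By compactness
and Urysohn's lemma, there are distinct $O_1,\dots,O_n\in\cU$ and functions
$p_i\in C_c(X)$ with values in $[0,1]$ such that $L^N\{p_i>0\}\subseteq O_i$ and
$\max_ip_i=1$ on $K$. Each $p_i^\flat$ vanishes outside $O_i$.

Let $s_0(x)\ge s_1(x)\ge\cdots$ be the numbers $p_1^\flat(x),\dots,p_n^\flat(x)$
in decreasing order, followed by zeros. For $r<n$ we have
$s_r=\max_{|\sigma|=r+1}\min_{i\in\sigma}p_i^\flat$, so each $s_r$ lies in
$C_c(X)$ and is $(L,1/N)$-invariant. Put $\mu_r=s_r-s_{r+1}$. By (Mu) we have
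$s_{d+1}=0$. Thus $\sum_{r=0}^d\mu_r=s_0$, which gives (a).

If $\mu_r(x)>0$, then $\sigma_r(x)=\{i:p_i^\flat(x)\ge s_r(x)\}$ has exactly
$r+1$ elements. Let $U_r(x)=O_i$ for the least $i\in\sigma_r(x)$. This set
contains $x$, because $p_i^\flat(x)>0$. Now suppose that
$|p_i^\flat(y)-p_i^\flat(x)|<\mu_r(x)/2$ for all $i$. Then $p_i^\flat(y)$ is
larger than $(s_r(x)+s_{r+1}(x))/2$ for $i\in\sigma_r(x)$, and smaller for all
other $i$. Hence $\mu_r(y)>0$ and $\sigma_r(y)=\sigma_r(x)$, so $U_r(y)=U_r(x)$.
This applies to all $y$ near $x$, which shows that $U_r$ is locally constant. It
also applies to $y=gx$ in the situation of (b).
\end{proof}

\section{The long thin covering dimension}\label{sec:ltc}

In this section we prove the first of the two inequalities.

\begin{Thm}\label{thm:first}
We have $\dimnucone(A\rtimes G)\le(\dimltc(\alpha)+1)\,\dimnucone(D\rtimes G)$.
\end{Thm}

Put $C=C_0((0,1])$, and let $\iota\in C$ be the function $\iota(t)=t$. For any
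$C^*$-algebra $B$, the map $b\mapsto\iota\otimes b$ is c.p.c.\ of order zero, and
its range generates $C\otimes B$ as a $C^*$-algebra. The labels in the next lemma
abbreviate ``unity'', ``intertwining'' and ``linear''.

\begin{Lemma}\label{lem:theta}
Suppose that $\dimltc(\alpha)\le d$. Given $L$, $K$, $N$ and a finite set
$\cF\subseteq C_0(X)$, there are homomorphisms
$\pi_0,\dots,\pi_d\colon C\otimes\ell^\infty(X)\to C_0(X)$ such that the maps
$\theta_r(f)=\pi_r(\iota\otimes f)$ satisfy, for all $f\in\ell^\infty(X)$:
\begin{enumerate}
\item[\textup{(Un)}] $0\le\sum_r\theta_r(1)\le1$, and the sum equals $1$ on $K$;
\item[\textup{(In)}] $\|\theta_r(\alpha_g(f))-\alpha_g(\theta_r(f))\|\le6\|f\|/N$
for $g\in L$;
\item[\textup{(Li)}] $\|\theta_r(fk)-\theta_r(f)k\|\le\|f\|/N$ for $k\in\cF$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The functions in $\cF$ are continuous and bounded, so $X$ has a finite open cover
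$\cV$ on whose members each of them varies by at most $1/N$. Apply
Definition~\ref{def:ltc} to $L^N$, $K$ and $\cV$, and apply Lemma~\ref{lem:pou} to
the resulting family $\cU$. Put $\lambda_r(x)=\Lambda_{U_r(x)}(x)$ if
$\mu_r(x)>0$, and $\lambda_r(x)=x$ otherwise. Define
\[
 \pi_r(\xi\otimes f)=(\xi\circ\mu_r)\cdot(f\circ\lambda_r),
 \qquad\text{where }\xi(0)=0.
\]
This function is continuous on the open set $\{\mu_r>0\}$, where $\lambda_r$ is
locally constant. It is dominated by $\|f\|\,|\xi\circ\mu_r|$, so it is continuous
at the remaining points as well, and has compact support. Thus $\pi_r$ is a
homomorphism into $C_0(X)$, and $\theta_r(f)=\mu_r\cdot(f\circ\lambda_r)$.

Condition (Un) is Lemma~\ref{lem:pou}(a). By (Th), the points $x$ and
$\lambda_r(x)$ lie in a common member of $\cV$, which gives (Li). The value at
$gx$ of the difference in (In) is
\[
 \mu_r(gx)\,f(g^{-1}\lambda_r(gx))-\mu_r(x)\,f(\lambda_r(x)).
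\]
If $\mu_r(x)>2/N$, then $\lambda_r(gx)=g\lambda_r(x)$ by Lemma~\ref{lem:pou}(b)
and (Eq), so this has modulus at most $2\|f\|/N$. If $\mu_r(x)\le2/N$, then
$\mu_r(gx)\le4/N$, so the modulus is at most $6\|f\|/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We may assume that $d=\dimltc(\alpha)$ and $n=\dimnucone(D\rtimes G)$ are finite.
Let $I$ be the directed set of all quadruples $i=(L,K,N,\cF)$, ordered
coordinatewise. For each $i$, choose $\pi_{r,i}$ and $\theta_{r,i}$ as in
Lemma~\ref{lem:theta}. For a $C^*$-algebra $B$, let $B_\infty$ be the algebra of
bounded nets $(b_i)_{i\in I}$ in $B$ modulo those which tend to zero. Its norm is
$\limsup_i\|b_i\|$, and it contains $B$ as the constant nets.

Since $C_0(X)$ acts centrally on $A$, we have homomorphisms
\[
 \Pi_r\colon C\otimes\ell^\infty(X)\otimes A\to A_\infty,\qquad
 \xi\otimes f\otimes a\mapsto\bigl(\pi_{r,i}(\xi\otimes f)\,a\bigr)_i .
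\]
Let $G$ act trivially on $C$ and termwise on $A_\infty$. By (In), $\Pi_r$ is
equivariant on the generators $\iota\otimes f\otimes a$, hence everywhere. By
(Li), it vanishes on $\iota\otimes J$, hence on $C\otimes J$. It therefore
descends to an equivariant homomorphism $C\otimes D\to A_\infty$. Using (F4), we
obtain homomorphisms
\[
 C\otimes(D\rtimes G)\cong(C\otimes D)\rtimes G\longrightarrow
 A_\infty\rtimes G\longrightarrow(A\rtimes G)_\infty ,
\]
where the last one sends $(a_i)_i\,u_g$ to $(a_iu_g)_i$. Composing with
$b\mapsto\iota\otimes b$ gives c.p.c.\ order zero maps
\[
 \Phi_0,\dots,\Phi_d\colon D\rtimes G\to(A\rtimes G)_\infty
 \quad\text{with}\quad
 \Phi_r(j(au_g))=\bigl(\theta_{r,i}(1)\,au_g\bigr)_i .
\]
Put $\Phi=\sum_r\Phi_r$. By (Un), the net $\sum_r\theta_{r,i}(1)$ is an
approximate unit for $C_0(X)$. As $C_0(X)$ acts nondegenerately on $A$, it follows
that $\Phi(j(b))=b$ for all $b\in A\rtimes G$.

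Now let $\Omega\subseteq A\rtimes G$ be finite and let $\eps>0$. Choose an
$n$-decomposable approximation $(F,\psi,\varphi)$ of $D\rtimes G$ for $j(\Omega)$
within $\eps/(d+1)$. Compositions of order zero maps have order zero, so
$\Phi\varphi$ is $(d+1)n$-decomposable. By (F2), it lifts to a net of
$(d+1)n$-decomposable maps $\varphi_i\colon F\to A\rtimes G$. For $b\in\Omega$,
\[
 \limsup_i\|\varphi_i\psi(j(b))-b\|
 =\bigl\|\Phi\bigl(\varphi\psi(j(b))-j(b)\bigr)\bigr\|<\eps .
\]
So for large $i$, the triple $(F,\psi j,\varphi_i)$ is a $(d+1)n$-decomposable
approximation for $\Omega$ within $\eps$.
\end{proof}

\section{The orbit coarse structure}\label{sec:coarse}

We turn to the second inequality. Its proof is given after two lemmas.

\begin{Thm}\label{thm:second}
We have $\dimnucone(D\rtimes G)\le(\asdim(X,\cE_\alpha)+1)\,(\dstab+1)$.
\end{Thm}

We may assume throughout this section that $\dstab$ is finite.

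\begin{Lemma}\label{lem:fixed}
Suppose that a subgroup $H\le G$ fixes every point of a set $Z\subseteq K$. Then
$\dimnuc((\chi_ZD)\rtimes H)\le\dstab$.
\end{Lemma}

\begin{proof}
Put $B=(\chi_ZD)\rtimes H$. Functions which vanish outside $Z$ are $H$-invariant,
so $\ell^\infty(Z)$ acts unitally on $B$ by central multipliers. For an
ultrafilter $\omega$ on $Z$, the formula
\[
 \|b\|_\omega=\inf_{Y\in\omega}\|\chi_Yb\|
\]
defines a $C^*$-seminorm on $B$, being the limit of a decreasing net of
$C^*$-seminorms. Let $q_\omega\colon B\to B_\omega$ be the quotient by its null
ideal. Then $\|q_\omega(b)\|=\|b\|_\omega$, and
\begin{equation}\label{eq:scalar}
 q_\omega(fb)=(\lim\nolimits_\omega f)\,q_\omega(b)
 \qquad\text{for } f\in\ell^\infty(Z),\ b\in B.
\end{equation}
Since $K$ is compact, $\omega$ converges to a point $x\in\overline Z$, and $H$
fixes $x$ by continuity. For $k\in C_0(X)$, $a\in A$ and $h\in H$, the definition
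of $D$ and \eqref{eq:scalar} give
$q_\omega([\chi_Z\otimes ka]u_h)=k(x)\,q_\omega([\chi_Z\otimes a]u_h)$. Hence
\[
 A_x\rtimes H\to B_\omega,\qquad a_xu_h\mapsto q_\omega([\chi_Z\otimes a]u_h),
\]
is a well defined homomorphism. It is surjective, again by \eqref{eq:scalar}. By
(F1), we get $\dimnuc(B_\omega)\le\dstab$.

Fix a finite set $\Omega\subseteq B$ and $\eps>0$. For each $\omega$, take a
$(\dstab+1)$-decomposable approximation of $B_\omega$ for $q_\omega(\Omega)$
within $\eps$. Compose its first map with $q_\omega$, and lift its second map by
(F2). This gives a c.p.c.\ map $\psi_\omega\colon B\to F_\omega$ and a
$(\dstab+1)$-decomposable map $\varphi_\omega\colon F_\omega\to B$. By the
definition of $\|\cdot\|_\omega$, there is $Y_\omega\in\omega$ with
\[
 \|\chi_{Y_\omega}(\varphi_\omega\psi_\omega(b)-b)\|<\eps
 \qquad\text{for } b\in\Omega .
\]
The space of ultrafilters on $Z$ is compact, so finitely many of these sets, say
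$Y_{\omega_1},\dots,Y_{\omega_n}$, cover $Z$. Partition $Z$ into sets
$Z_i\subseteq Y_{\omega_i}$, and put
\[
 F=\bigoplus_iF_{\omega_i},\qquad
 \psi=\bigoplus_i\psi_{\omega_i},\qquad
 \varphi((y_i)_i)=\sum_i\chi_{Z_i}\varphi_{\omega_i}(y_i).
\]
The $\chi_{Z_i}$ are orthogonal central projections with sum $1$. Hence
$(F,\psi,\varphi)$ is a $(\dstab+1)$-decomposable approximation for $\Omega$
within $\eps$.
\end{proof}

\begin{Lemma}\label{lem:pieces}
Let $S\subseteq G$ be finite, and let $\cP$ be a family of subsets of $X$ with
union $Y$. Suppose that $LP\cap P'=\varnothing$ for distinct $P,P'\in\cP$, and
that each $P\in\cP$ contains a point $z_P\in K$ with $P\subseteq Sz_P$. Then the
elements $\chi_Y\,bu_g\,\chi_Y$, for $b\in D$ and $g\in L$, all lie in one
$C^*$-subalgebra of $D\rtimes G$ of nuclear dimension at most $\dstab$.
\end{Lemma}

\begin{proof}
For each $P$, choose $T_P\subseteq S$ such that $t\mapsto tz_P$ is a bijection
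from $T_P$ onto $P$. Call the pair $(T_P,\,G_{z_P}\cap S^{-1}LS)$ the \emph{type}
of $P$. Only finitely many types occur. For each type $\tau=(T_\tau,R_\tau)$ which
occurs, put
\[
 Z_\tau=\{z_P: P\text{ has type }\tau\},\qquad
 H_\tau=\langle R_\tau\rangle,\qquad
 B_\tau=(\chi_{Z_\tau}D)\rtimes H_\tau .
\]
The group $H_\tau$ fixes $Z_\tau$ pointwise, so $\dimnuc(B_\tau)\le\dstab$ by
Lemma~\ref{lem:fixed}.

Every point of $Y$ equals $tz_P$ for a unique $P$ and a unique $t\in T_P$. So the
sets $tZ_\tau$, indexed by the pairs $(\tau,t)$ with $t\in T_\tau$, form a finite
partition of $Y$. In particular, the partial isometries $u_t\chi_{Z_\tau}$ have
orthogonal ranges. The canonical homomorphism $B_\tau\to D\rtimes G$ takes values
in the corner cut down by $\chi_{Z_\tau}$, and therefore
\[
 \rho\colon\bigoplus_\tau M_{|T_\tau|}\otimes B_\tau\to D\rtimes G,\qquad
 e_{s,t}\otimes bu_h\mapsto u_s\,bu_h\,u_t^*\quad(s,t\in T_\tau),
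\]
is a homomorphism. By (F1), its range has nuclear dimension at most $\dstab$.

For $b\in D$ and $g\in L$, the element $\chi_Y\,bu_g\,\chi_Y$ is the finite sum of
the terms
\[
 \chi_{sZ_\tau}\,bu_g\,\chi_{tZ_{\tau'}}
 =\chi_{sZ_\tau\cap\, gtZ_{\tau'}}\,bu_g,
 \qquad s\in T_\tau,\ t\in T_{\tau'} .
\]
If such a term is nonzero, then $sz_P=gtz_{P'}$ for some $P$ of type $\tau$ and
some $P'$ of type $\tau'$. Thus $P$ meets $LP'$. It follows that $P=P'$, that
$\tau=\tau'$, and that $h=s^{-1}gt$ belongs to $R_\tau$. The term then equals
$\rho\bigl(e_{s,t}\otimes\chi_{Z_\tau}\alpha_s^{-1}(b)u_h\bigr)$. So the range of
$\rho$ is the required subalgebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
We may assume that $c=\asdim(X,\cE_\alpha)$ is finite. It suffices to approximate
a finite set $\Omega$ of elements $bu_g$ with $b\in\chi_KD$, $\|b\|\le1$ and
$g\in L$, for given $K$ and $L$.

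Fix $N$. Choose $S$ and families $\cW_0,\dots,\cW_c$ covering $K$ which satisfy
(Bo) and (Se) with $L^{2N+1}$ in place of $L$. Put $K_l=\bigcup\cW_l$ and
$Y_l=L^NK_l$. The family $\{L^NW:W\in\cW_l\}$ has union $Y_l$ and satisfies the
hypotheses of Lemma~\ref{lem:pieces}, with $L^NS$ in place of $S$ and any point of
$W$ as $z_{L^NW}$. Let $B_l\subseteq D\rtimes G$ be the resulting subalgebra.

Put $m_{-1}=0$ and, for $0\le l\le c$,
\[
 m_l=\max\{\chi_{K_0}^\flat,\dots,\chi_{K_l}^\flat\},\qquad \nu_l=m_l-m_{l-1}.
\]
Then $0\le\nu_l\le\chi_{K_l}^\flat$. By Lemma~\ref{lem:flat}, each $\nu_l$ is
$(L,2/N)$-invariant and vanishes outside $Y_l$, and $\sum_l\nu_l=m_c$ equals $1$
on $K$. Define c.p.c.\ maps $\kappa_l$ on $D\rtimes G$ by
$\kappa_l(y)=\nu_l^{1/2}y\,\nu_l^{1/2}$. For $bu_g\in\Omega$, the element
\[
 \kappa_l(bu_g)=\nu_l^{1/2}\alpha_g(\nu_l)^{1/2}\,bu_g
\]
is unchanged by multiplication with $\chi_{Y_l}$ on either side, so it lies in
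$B_l$. Since $|\sqrt s-\sqrt t|\le\sqrt{|s-t|}$ for $s,t\ge0$, it is within
$\sqrt{2/N}$ of $\nu_l\,bu_g$. Consequently
\[
 \Bigl\|\sum_l\kappa_l(y)-y\Bigr\|\le(c+1)\sqrt{2/N}
 \qquad\text{for } y\in\Omega .
\]

Choose a $(\dstab+1)$-decomposable approximation $(F_l,\psi_l,\varphi_l)$ of $B_l$
for $\kappa_l(\Omega)$ within $1/N$, and extend $\psi_l$ to $D\rtimes G$ by (F3).
Put
\[
 F=\bigoplus_lF_l,\qquad
 \psi=\bigoplus_l\psi_l\kappa_l,\qquad
 \varphi((y_l)_l)=\sum_l\varphi_l(y_l).
\]
Then $(F,\psi,\varphi)$ is a $(c+1)(\dstab+1)$-decomposable approximation for
$\Omega$ within $(c+1)(\sqrt{2/N}+1/N)$. This tends to zero as $N\to\infty$.
\end{proof}

\section{Nuclear dimension for crossed products}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Substitute the bound of Theorem~\ref{thm:second} into that of
Theorem~\ref{thm:first}.
\end{proof}

The introduction of \cite{HW} states the bound in the weaker form
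\[
 \dimnuc(A\rtimes G)+1\le(\dimltc(\alpha)+1)^2\,(\dstab+1),
\]
with $A=C_0(X)$. For every $A$, this follows from Theorem~\ref{thm:main} and the
next proposition, which is \cite[Theorem~6.1]{HW}. We include a proof so that this
form is covered too. As in \cite{HW}, thinness is used to separate the points of a
finite set. The passage to infinite sets is the compactness argument of de Bruijn
and Erd\H{o}s (\cite{dBE}). This is the only place where (Ca) is needed.

\begin{Prop}
We have $\asdim(X,\cE_\alpha)\le\dimltc(\alpha)$.
\end{Prop}

\begin{proof}
Assume that $d=\dimltc(\alpha)$ is finite, and fix $L$ and $K$. Put $N=2d+3$, and
let $M$ be the number which Definition~\ref{def:ltc} assigns to $L^N$ and $K$.
Make $K$ into a graph by joining $x$ and $y$ when $y\in Lx$. Call a coloring of a
subset of $K$ by $\{0,\dots,d\}$ \emph{good} if no connected set of $M+1$ vertices
has a single color.

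Let $Y\subseteq K$ be finite and nonempty. Apply Definition~\ref{def:ltc} to the
open cover $\{(X\setminus Y)\cup\{y\}:y\in Y\}$, and apply Lemma~\ref{lem:pou} to
the resulting family $\cU$. By (Th), each $\Lambda_U$ is injective on $U\cap Y$,
so $|U\cap Y|\le M$ by (Ca). Give each $y\in Y$ a color $r$ with
$\mu_r(y)\ge1/(d+1)>2/N$. By Lemma~\ref{lem:pou}(b), the map $U_r$ is constant on
every connected subset of $Y$ of color $r$. Such a subset therefore lies in a
single member of $\cU$, and the coloring of $Y$ is good.

Since $\{0,\dots,d\}^K$ is compact, it follows that $K$ has a good coloring. Let
$\cW_l$ consist of the connected components of the set of vertices of color $l$.
Then (Se) holds. Each component has at most $M$ vertices, so (Bo) holds with
$S=L^M$.
\end{proof}

\end{document}
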